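# The Cutoff Phenomenon for Information Leakage Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary observes many conditionally i.i.d. outputs of a channel whose input is private. For a fixed channel, leakage is known to approach its limit at a rate given by the minimum Chernoff information $C$. That rate describes the period after the secret has been lost. We describe the loss itself, uniformly in the size of the secret. Let $n^*$ be the number of observations at which the adversary's worst-case error probability first falls to $1/2$. For every $\varepsilon$-locally differentially private channel, we bound the transition around $n^*$ by a Gaussian tail of width $O(\sqrt{(1+\varepsilon)n^*/C})$. A version holds for every finite channel. For bounded $\varepsilon$, privacy fails abruptly if and only if $n^*C\to\infty$, and this condition can be read off the pairwise Chernoff informations. Worst-case Shannon, Sibson, Arimoto and min entropy leakage then saturate together. Under an arbitrary prior, each secret has its own deterministic disclosure time. The proofs rest on one inequality, which trades the order of a Rényi leakage against the number of observations. It also shows that every code of growing minimum distance has a sharp decoding threshold on every discrete memoryless channel with distinct rows.

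## I. Introduction

Suppose that an adversary repeatedly observes a private variable $X$ through a noisy channel. The variable might be a key seen through power traces, or a database seen through randomised answers. Metrics such as mutual information, maximal leakage [4], pointwise maximal leakage [5] and g-leakage [6] measure what is revealed. A composition theorem says how this grows with the number $n$ of observations.

Wu et al. [2] and Taylor, Vippathalla and Coon [1] showed that, for a fixed channel, a wide class of metrics approach their limits as $e^{-nC+o(n)}$. Here $C$ is the minimum Chernoff information between two secrets. The same exponent is classical for the error probability [7], and Park and Lee [3] recently found the exponent for an arbitrary loss function. These results take effect once the adversary is almost certain of $X$. The bounds in [1], for instance, carry the factor $|\mathcal X|(n+1)^{|\mathcal Y|}$. When $X$ is a long key, a designer needs to understand the earlier period in which it is lost. Is the loss gradual or sudden, and does the answer depend on the metric?

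For Markov chains, sudden convergence is called *cutoff*. A necessary condition is that the product of mixing time and spectral gap diverges [8, Ch. 18]. It is not sufficient in general, although Salez and coauthors have shown that it is for several classes of processes [9], [10]. Our question has the same form, with $C$ in place of the spectral gap.

In statistics, the number of observations needed is determined up to constant factors by local metric entropy [11], which cannot detect a cutoff. Sharp thresholds are known in particular models, such as block models [12] and sparse tensor estimation [13]. The closest general results concern codes. Tillich and Zémor [14], [15] treated the binary symmetric, erasure and Gaussian channels. Pernice, Sprumont and Wootters [16] treated linear codes on the $q$-ary symmetric channel. These proofs use isoperimetry for decoding regions of a special shape. To our knowledge, no such theorem was available for an arbitrary family of distributions.

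The paper makes four contributions.

1. We bound the width of the transition for every finite channel (Theorem 3). For channels with bounded likelihood ratios, we give a necessary and sufficient condition for cutoff (Theorem 4).
2. We show that, under any prior, the adversary's success curve is essentially the distribution function of a deterministic disclosure time $\tau(X)$ (Theorem 2).
3. We prove that raising the order of a Rényi leakage has no more effect, up to an additive constant, than multiplying $n$ by an explicit factor (Theorem 1).
4. We extend the sharp threshold theorem for codes to general discrete memoryless channels and nonlinear codes (Theorem 5).

Theorem 1 is a reverse hypercontractive inequality in the spirit of Borell [17] and Mossel, Oleszkiewicz and Sen [18], and we use their standard tensorisation argument. Liu, van Handel and Verdú [19] applied reverse hypercontractivity to converses, with a loss of order $\sqrt n$ in the exponent. We cannot afford that loss, since $n^*C$ may diverge arbitrarily slowly. Instead we compare two different sample sizes. Comparisons with erasure channels also underlie Samorodnitsky's inequalities [20]. Our last step forms a list and resolves it with fresh observations, a familiar idea in coding (see, e.g., [16]).

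### A. Notation

Alphabets are finite and logarithms are natural. A channel $W$ has rows $W_x$, and $W^n$ denotes $n$ conditionally independent uses. Under a prior $Q$, the output law is $QW$ and the posterior after $n$ observations is $\pi_n$. We write $\Pr_x$ and $\mathbb E_x$ for conditioning on $X=x$. The Rényi divergence is
$$D_\alpha(P\|R)=\frac1{\alpha-1}\log\sum_y P(y)^\alpha R(y)^{1-\alpha},$$
and $D_1$ is relative entropy. Let
$$\mathscr C(x,x')=-\log\inf_{0<\lambda<1}\sum_yW_x(y)^\lambda W_{x'}(y)^{1-\lambda},\qquad C=\min_{x\ne x'}\mathscr C(x,x').$$
Outside Section V we assume $0<C<\infty$.

The local differential privacy level $\varepsilon=\varepsilon(W)\in[0,\infty]$ is the least number such that $W_x(y)\le e^\varepsilon W_{x'}(y)$ for all $x,x',y$. Note that $C\le\varepsilon$. The maximal leakage of one observation is $\mathcal L_{\max}=\log\sum_y\max_xW_x(y)$.

## II. Abrupt Behaviour of Information Leakage

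For a channel $U$ with input $X$, define
$$r(U)=\max_Q\min_{\hat X}\Pr\{\hat X\ne X\}=\min_{\hat X}\max_x\Pr\nolimits_x\{\hat X\neq x\},\qquad p(U)=1-r(U).$$
Guesses $\hat X$ may be randomised, and the equality is the minimax theorem. Put
$$r_n=r(W^n),\qquad p_n=1-r_n,\qquad n^*=\min\{n\ge1:r_n\le1/2\}.$$

The number $r_n$ is a distance to full disclosure. An adversary can guess $X$ and act as though the guess were right. Hence, for every prior and every gain function with values in $[0,1]$, the optimal expected gain is within $r_n$ of its limit. Guessing $X$ under the worst prior attains this bound.

**Definition 1.** A sequence of channels, indexed by $k$ and with arbitrary alphabets, has a *cutoff at* $t_k>0$ if, for every $\delta\in(0,1)$,
$$r_{\lfloor(1-\delta)t_k\rfloor}\to1\qquad\text{and}\qquad r_{\lceil(1+\delta)t_k\rceil}\to0.$$

### A. Global Leakage Example: Arimoto Mutual Information

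Let $\mathcal L_n$ be the Arimoto information of order $\alpha\in[1,\infty]$ after $n$ observations. The endpoints are mutual information and min entropy leakage. The gap $\mathcal L_\infty-\mathcal L_n$ is the Arimoto conditional entropy, which is non-increasing in $\alpha$ [21]. Therefore
$$\log\frac1{p_n}\le\max_Q(\mathcal L_\infty-\mathcal L_n)\le \bar H_n:=\max_QH(X|Y^n).\tag{1}$$
Sibson information of finite order is Arimoto information under a tilted prior, so it also satisfies (1).

### B. Pointwise Leakage Example: Pointwise Maximal Leakage

Call $W$ *symmetric* if it is preserved by a group of input and output permutations that is transitive on inputs. An example is a side channel that reveals a uniform plaintext $T$ and a noisy function of $X\oplus T$. By concavity, the uniform prior then attains $r_n$ and $\bar H_n$.

Under this prior, the gap for maximal leakage is $\log(1/p_n)$. For pointwise maximal leakage, the $L^1$ distance between distribution functions studied in [1] equals $\mathbb E\log(1/\max_x\pi_n(x))$. This also lies between the two ends of (1).

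## III. Pointwise Leakage

Throughout this section, $\varepsilon<\infty$ and $\kappa=1+\varepsilon$.

### A. Trading Order for Observations

The divergence $D_\alpha(W^n_x\|QW^n)$ measures leakage about the particular secret $x$. Larger orders give more weight to outcomes that favour the adversary. A few more observations make up for this weight.

**Theorem 1.** *Let $\alpha>1$ and $0<\beta<\alpha$. Let $N,n$ be positive integers with $N/n\ge(\alpha/\beta)e^{(\alpha-\beta)\varepsilon}$. Then, for every $x$ and every prior $Q$,*
$$D_\alpha(W_x^n\|QW^n)\le D_\beta(W_x^N\|QW^N)+\frac{\log2}{\alpha-1}.$$

For example, let $\mathrm{Cap}_\alpha(n)$ be the largest Sibson information of order $\alpha$ over all priors. Take $\beta=1$, and let $Q$ achieve the capacity of $W^N$, so that $D_1(W_x^N\|QW^N)\le\mathrm{Cap}_1(N)$ for all $x$. Since $\mathrm{Cap}_\alpha(n)\le\max_xD_\alpha(W_x^n\|QW^n)$, we obtain
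$$\mathrm{Cap}_1(n)\le\mathrm{Cap}_\alpha(n)\le\mathrm{Cap}_1\big(\lceil\alpha e^{(\alpha-1)\varepsilon}n\rceil\big)+\frac{\log 2}{\alpha-1}.$$

Orders on either side of one control both tails of the posterior.

**Corollary 1.** *Let $Q$ have full support, let $1\le m\le n$, and put $\gamma=m/(3\kappa n)$. For every $x$,*
$$\mathbb E_x\big[\pi_n(x)^{\gamma}\big]\;\mathbb E_x\big[\pi_{n+m}(x)^{-\gamma}\big]\le2.\tag{2}$$

Thus a secret that has a fair chance of a large posterior at time $n$ is very unlikely to have a tiny posterior slightly later.

### B. Disclosure Times

Fix a prior $Q$ of full support. Define
$$h_x(n)=\mathbb E_x\log\frac1{\pi_n(x)},\qquad\tau(x)=\min\big\{n\ge1:h_x(n)\le\sqrt{\kappa nC}\big\}.$$

**Theorem 2.** *Let $1\le m\le n$ and $w=m\sqrt{C/(\kappa n)}$.*

1. *Every guess based on $n$ observations satisfies $\Pr\{\hat X=X,\ \tau(X)>n+m\}\le2e^{-w/4}$.*
2. *Some guess based on $n+2m$ observations satisfies $\Pr\{\hat X\ne X,\ \tau(X)\le n\}\le2e^{-w/4}$.*

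When $nC\gg\kappa$, the optimal success probability is therefore $\Pr\{\tau(X)\le n\}$, up to a small additive error and a time shift of order $\sqrt{\kappa n/C}$. A gradual success curve in this regime arises only because different secrets are lost at different times.

## IV. Global Leakage

### A. Composition Theorem for Global Leakage

We now allow any finite channel, including one with zero entries. Put
$$\kappa_n=1+\min\big\{\varepsilon,\ \log(1+ne^{\mathcal L_{\max}})\big\}.$$

**Theorem 3.** *For all integers $1\le m\le n$,*
$$p_n^{4/3}\,r_{n+2m}\le8\exp\Big(-\frac{m^2C}{3\kappa_nn}\Big).\tag{3}$$
*Consequently, for $\kappa=\kappa_{n^*}$ and $1\le m<n^*/3$,*
$$r_{n^*+2m}\le21\exp\Big(-\frac{m^2C}{3\kappa n^*}\Big),\qquad p_{n^*-2m-1}\le8\exp\Big(-\frac{m^2C}{4\kappa n^*}\Big).\tag{4}$$
*Any sequence of channels with $n^*\to\infty$ and $n^*C/\kappa\to\infty$ has a cutoff at $n^*$.*

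### B. Conditions for Cutoff

For each $x$, list the numbers $\mathscr C(x,x')$, $x'\in\mathcal X$, in increasing order as $0=\mathscr C_1(x)<\mathscr C_2(x)\le\cdots$. Define
$$\Gamma=\max_x\max_{j\ge2}\frac{C\log j}{\mathscr C_j(x)}.$$
This number is large when some secret has many rivals close to it, on the scale set by the closest pair.

**Theorem 4.** *For a sequence of channels with bounded $\varepsilon$, the following are equivalent.*

- *(a) The sequence has a cutoff.*
- *(b) $n^*C\to\infty$.*
- *(c) $\Gamma\to\infty$.*

*In that case the cutoff is at $n^*$, and for every $\delta\in(0,1)$,*
$$p_{\lfloor(1-\delta)n^*\rfloor}\to0,\qquad\bar H_{\lceil(1+\delta)n^*\rceil}\to0.\tag{5}$$

By (1) and (5), the gap for every metric in Section II-A passes from infinity to zero at the same time $n^*(1+o(1))$. For symmetric channels, so do the gaps in Section II-B.

### C. Global Leakage Examples

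Let $X\in\{0,1\}^k$ be a database. Each observation gives a uniform index and the corresponding bit, flipped with a fixed probability in $(0,1/2)$. Each $x$ has $k$ rivals at distance $C$, so $\Gamma\ge\log(k+1)$ and there is a cutoff. If correlations confine $X$ to an arbitrary subset of $\{0,1\}^k$, condition (c) decides the question from Hamming distances alone.

A large alphabet is not enough. Let $X$ be one of $k$ equally spaced coin biases in $[1/3,2/3]$. Then $\mathscr C_j(x)$ is at least a constant multiple of $j^2C$ for $j\ge2$. Hence $\Gamma$ is bounded and there is no cutoff.

The next result shows that the order $\sqrt{n^*}$ of the window is attained, and that the factor $\kappa$ is needed.

**Proposition 1.**

1. *There is a sequence of channels with constant $\varepsilon$ and $C$, and with $n^*\to\infty$, for which $p_{n+m}-p_n=O((m+1)/\sqrt n)$ uniformly.*
2. *There is a sequence with $n^*C\to\infty$ and $\liminf n^*C/\kappa_{n^*}>0$ that has no cutoff.*

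## V. Privacy and Channel Coding

The method does not need identically distributed observations. Let $W$ be a channel from $\mathcal A$ to an alphabet of size $q$. Let $\mathcal X\subseteq\mathcal A^N$ be a code with minimum Hamming distance $d$. Write $r_{\mathcal X}(W)$ for its minimax block error probability when each symbol passes through $W$. In privacy terms, each record of a constrained database is released once.

For $0<\delta<1$, let $W^{(\delta)}=(1-\delta)W+\delta/q$ be $W$ with added uniform noise. Define
$$\zeta=1-\max_{a\ne a'}\Big(\sum_y\sqrt{W_a(y)W_{a'}(y)}\Big)^2,\qquad\omega=\max\Big\{1,\ q\max_{y,\,a\ne a'}\min\{W_a(y),W_{a'}(y)\}\Big\}.$$
We have $\omega\le q$, and $\zeta>0$ exactly when the rows of $W$ are distinct.

**Theorem 5.** *With $\kappa=1+\min\{\varepsilon(W),\log(2q/\delta)\}$, every code satisfies*
$$\big(1-r_{\mathcal X}(W^{(\delta)})\big)^{4/3}\,r_{\mathcal X}(W)\le\exp\Big(-\frac{\delta^2\zeta d}{24\,\omega\kappa}\Big).$$

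Fix $W$ with distinct rows, and fix $\delta$. If each codeword can be recovered over $W^{(\delta)}$ with probability $e^{-o(d)}$, then the error probability over $W$ is $e^{-\Omega(d)}$. If $W$ has positive entries, the threshold has width $O(d^{-1/2})$, the order found in [14] for the binary symmetric channel.

On the $q$-ary symmetric channel, $\omega=1$. At a fixed noise level the threshold is thus sharp once $d/\log q\to\infty$. The capacity theorem of [16] assumes a linear code with $d/q^3\to\infty$.

## VI. Discussion and Conclusions

The minimum Chernoff information governs more than the final rate of decay. Together with $n^*$, it decides whether a locally private mechanism fails abruptly, and it bounds the width of the failure. When the failure is abrupt, the common metrics agree on its time to first order.

Several questions remain open. For unbounded $\varepsilon$ we have a sufficient condition for cutoff, but no characterisation. The number $\Gamma$ locates $n^*$ only up to constant factors. Our results also do not cover adaptively chosen queries, or adversaries who want only a function of $X$.

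## VII. Proofs of the Main Results

### A. Notation

Fix a secret $x$. Let $U$ be a channel whose rows have a common support. For a nonzero $\mu\in[0,\infty)^{\mathcal X}$, define the positive function
$$\Lambda_U\mu(u)=\sum_{x'}\mu(x')\frac{U_{x'}(u)}{U_x(u)}$$
on that support. For positive $F$, write $\|F\|_a=(\mathbb E_xF^a)^{1/a}$ and $\|F\|_0=\exp\mathbb E_x\log F$. Then
$$D_\alpha(U_x\|QU)=-\log\|\Lambda_UQ\|_{1-\alpha}.\tag{6}$$

The channel $W^{[s]}$ returns an output of $W$ with probability $s$ and an erasure symbol otherwise. We use without comment the data processing inequality for $D_\alpha$ [22].

### B. Auxiliary Remarks and Lemmas

**Remark 1.** Let $G$ be a positive function of two independent variables, and let $a\le b$ be real. Using a second subscript for the variable being integrated, Minkowski's inequality reads
$$\big\|\|G\|_{b;1}\big\|_{a;2}\ge\big\|\|G\|_{a;2}\big\|_{b;1}.$$
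For $b>0$, apply the concavity of $\|\cdot\|_{a/b}$ to $G^b$. For $b<0$, apply its convexity and take the power $1/b$. The case $b=0$ follows by continuity.

**Remark 2.** If $0<\delta\le1$, $\kappa\ge1+\varepsilon$ and $\gamma=\delta/(3\kappa)$, then $\gamma\le1/3$ and
$$\frac{1+\gamma}{1-\gamma}\,e^{2\gamma\varepsilon}\le1+\delta.$$
Indeed, convexity on $[0,1/3]$ gives $\log\frac{1+\gamma}{1-\gamma}\le3\gamma\log2$. Since $2\le3\log2$, the logarithm of the left side is at most $3\gamma\kappa\log2=\delta\log2\le\log(1+\delta)$.

The first two lemmas compare Rényi orders, for one observation and then for many. The third turns a modest chance of guessing correctly into a bound on the posterior. The fourth resolves that posterior with fresh observations.

**Lemma 1.** *Let $\varepsilon(W)\le\varepsilon<\infty$, $0<\beta<\alpha$ and $s\le(\beta/\alpha)e^{-(\alpha-\beta)\varepsilon}$. For every $x$ and $Q$,*
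$$D_\alpha(W_x^{[s]}\|QW^{[s]})\le D_\beta(W_x\|QW).$$

*Proof.* Define
$$\phi_\alpha(g)=\frac{g^{1-\alpha}-1}{\alpha-1}+g-1,\qquad\phi_1(g)=g-1-\log g.$$
Then $\phi_\alpha(1)=\phi_\alpha'(1)=0$ and $\phi_\alpha''(g)=\alpha g^{-\alpha-1}$. For $g\ge e^{-\varepsilon}$,
$$\frac{\phi_\alpha''(g)}{\phi_\beta''(g)}=\frac\alpha\beta g^{\beta-\alpha}\le\frac\alpha\beta e^{(\alpha-\beta)\varepsilon}.$$
Integrating twice from $1$ gives
$$\phi_\alpha(g)\le\frac\alpha\beta e^{(\alpha-\beta)\varepsilon}\phi_\beta(g)\qquad(g\ge e^{-\varepsilon}).\tag{7}$$

Take $g=\Lambda_WQ$, which is at least $e^{-\varepsilon}$ and has mean one. Put $A_\alpha=\mathbb E_x\phi_\alpha(g)$. Direct integration shows that
$$D_\alpha(W_x\|QW)=\int_0^{A_\alpha}\frac{dv}{1+(\alpha-1)v}.$$
An erasure has likelihood ratio one, so passing to $W^{[s]}$ replaces $A_\alpha$ by $sA_\alpha$. By (7), $sA_\alpha\le A_\beta$. On $[0,A_\beta]$ the integrand for $\alpha$ is at most the integrand for $\beta$, and the claim follows. ∎

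**Lemma 2.** *Let $W_1,\dots,W_N$ be channels with the same input and with $\varepsilon(W_t)\le\varepsilon$. Under the conditions of Lemma 1 on $\alpha,\beta,s$, the products $U=\bigotimes_tW_t^{[s]}$ and $U'=\bigotimes_tW_t$ satisfy*
$$D_\alpha(U_x\|QU)\le D_\beta(U'_x\|QU')\qquad\text{for all }x,Q.$$

*Proof.* Put $a=1-\alpha$ and $b=1-\beta$, so $a<b$. By (6) and homogeneity, the asserted inequality is equivalent to
$$\|\Lambda_U\mu\|_a\ge\|\Lambda_{U'}\mu\|_b\quad\text{for all }\mu.\tag{8}$$
Lemma 1 gives (8) for a single factor. By induction, it suffices to show that if $(U_1,U_1')$ and $(U_2,U_2')$ satisfy (8), then so does the pair of products.

Fix the second output $u_2$. As a function of the first output, $\Lambda_{U_1\otimes U_2}\mu$ equals $\Lambda_{U_1}\tilde\mu$, where
$$\tilde\mu(x')=\mu(x')\,U_{2,x'}(u_2)/U_{2,x}(u_2).$$
We may therefore apply (8) in either coordinate while the other is fixed. The two outputs are independent given $x$, so
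$$\|\Lambda_{U_1\otimes U_2}\mu\|_a\ge\big\|\|\Lambda_{U_1'\otimes U_2}\mu\|_{b;1}\big\|_{a;2}\ge\big\|\|\Lambda_{U_1'\otimes U_2}\mu\|_{a;2}\big\|_{b;1}\ge\|\Lambda_{U_1'\otimes U_2'}\mu\|_b.$$
The outer steps use (8), and the middle step is Remark 1. ∎

**Lemma 3.** *Let $0<\gamma<1$, and let $U,U'$ be channels with finite privacy levels. Suppose that a prior $Q$ and a constant $c$ satisfy*
$$\gamma D_{1+\gamma}(U_x\|QU)\le\gamma D_{1-\gamma}(U'_x\|QU')+\log c\qquad\text{for all }x.$$
*Then the posterior $\pi$ given the output of $U'$ satisfies*
$$\mathbb E\sum_x\pi(x)^{1-\gamma}\le c\,p(U)^{-1-\gamma}.$$

*Proof.* Choose a guess from the output of $U$ that succeeds with probability at least $p=p(U)$ for every $x$. Let $b_x$ be the probability that it returns $x$ when that output has law $QU$. Then $\sum_xb_x=1$. Data processing for the event $\{\hat X=x\}$ gives
$$e^{\gamma D_{1+\gamma}(U_x\|QU)}\ge p^{1+\gamma}b_x^{-\gamma}.$$
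Hence
$$\mathbb E\sum_x\pi(x)^{1-\gamma}=\sum_xQ(x)^{1-\gamma}e^{-\gamma D_{1-\gamma}(U'_x\|QU')}\le c\,p^{-1-\gamma}\sum_xQ(x)^{1-\gamma}b_x^\gamma.$$
The last sum is at most one by Hölder's inequality. ∎

**Lemma 4.** *Let $\nu\ge0$ have total mass at most one on $\mathcal X$. Let $P_x$ be distributions with $\sum_y\min\{P_x(y),P_{x'}(y)\}\le\eta$ for all $x\neq x'$. Then some guess satisfies, for every $0<\gamma<1$,*
$$\sum_x\nu(x)P_x\{\hat X\ne x\}\le\sum_x\min\{\nu(x),\eta\}\le\eta^\gamma\sum_x\nu(x)^{1-\gamma}.$$

*Proof.* Let $S=\{x:\nu(x)>\eta\}$. Guess a maximiser of $\nu(x)P_x(y)$ over $S$, or guess arbitrarily if $S$ is empty. Each $x\notin S$ contributes at most $\nu(x)$ to the error.

A sum of non-negative numbers, minus its largest term, is at most the sum of the pairwise minima. The secrets in $S$ therefore contribute at most
$$\sum_{\{x,x'\}\subseteq S}\sum_y\min\{\nu(x)P_x(y),\nu(x')P_{x'}(y)\}\le\eta\sum_{\{x,x'\}\subseteq S}\max\{\nu(x),\nu(x')\}\le\eta|S|.$$
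This proves the first inequality. The second follows from $\min\{u,v\}\le u^{1-\gamma}v^\gamma$. ∎

For $P_x=W_x^m$, the same elementary inequality shows that we may take $\eta=e^{-mC}$.

### C. Pointwise Leakage Proofs

**1) Proof of Theorem 1.** Apply Lemma 2 with $W_t=W$ and $s=n/N$. The number $B$ of unerased outputs of $U$ is binomial with parameters $N$ and $n/N$. The erasure pattern is observed and is independent of $X$. Writing $f(j)=\exp\{(\alpha-1)D_\alpha(W_x^j\|QW^j)\}$, we thus have
$$e^{(\alpha-1)D_\alpha(U_x\|QU)}=\mathbb Ef(B).$$
The function $f$ is non-decreasing by data processing. An integer mean of a binomial distribution is also a median [23], so $\Pr\{B\ge n\}\ge1/2$. Hence $\mathbb Ef(B)\ge f(n)/2$. Combining this with Lemma 2 proves the theorem. ∎

**2) Proof of Corollary 1.** By Remark 2 with $\delta=m/n$, Theorem 1 applies with $\alpha=1+\gamma$, $\beta=1-\gamma$ and $N=n+m$. The two factors in (2) are
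$$Q(x)^\gamma e^{\gamma D_{1+\gamma}(W_x^n\|QW^n)}\qquad\text{and}\qquad Q(x)^{-\gamma}e^{-\gamma D_{1-\gamma}(W_x^N\|QW^N)}.$$
Their product is therefore at most $2$. ∎

**3) Proof of Theorem 2.** Let $\gamma=m/(3\kappa n)$. Then
$$\gamma\sqrt{\kappa nC}=w/3,\qquad\gamma mC=w^2/3.$$
The function $h_x(n)=\log(1/Q(x))-D_1(W_x^n\|QW^n)$ is non-increasing in $n$.

For the first claim, let $A=\{x:\tau(x)>n+m\}$. For $x\in A$, Jensen's inequality gives
$$\mathbb E_x\pi_{n+m}(x)^{-\gamma}\ge e^{\gamma h_x(n+m)}\ge e^{w/3}.$$
By (2), $\mathbb E_x\pi_n(x)^\gamma\le2e^{-w/3}$. Any guess from $n$ observations then satisfies
$$\Pr\{\hat X=X\in A\}\le\mathbb E\Big(\sum_{x\in A}\pi_n(x)^{1+\gamma}\Big)^{\frac1{1+\gamma}}\le\Big(\sum_{x\in A}Q(x)\,\mathbb E_x\pi_n(x)^\gamma\Big)^{\frac1{1+\gamma}}\le2e^{-w/4}.$$
The last step uses $\gamma\le1/3$.

For the second claim, let $A=\{x:\tau(x)\le n\}$. For $x\in A$ we have $h_x(n)\le\sqrt{\kappa nC}$, so $\mathbb E_x\pi_n(x)^\gamma\ge e^{-w/3}$. By (2), $\mathbb E_x\pi_{n+m}(x)^{-\gamma}\le2e^{w/3}$.

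Condition on the first $n+m$ observations. Apply Lemma 4 to the remaining $m$, with $\nu$ equal to $\pi_{n+m}$ restricted to $A$. Averaging gives
$$\Pr\{\hat X\ne X,\ X\in A\}\le e^{-\gamma mC}\sum_{x\in A}Q(x)\,\mathbb E_x\pi_{n+m}(x)^{-\gamma}\le2e^{(w-w^2)/3}.$$
This is at most $2e^{-w/4}$ when $w\ge2$. When $w<2$ the claimed bound exceeds one. ∎

### D. Global Leakage Proofs

**1) Proof of Theorem 3.** We first replace $W$ by a channel $V$ with $\varepsilon(V)\le\kappa_n-1$. If $\varepsilon\le\log(1+ne^{\mathcal L_{\max}})$, take $V=W$. Otherwise put
$$R(y)=e^{-\mathcal L_{\max}}\max_xW_x(y),\qquad V_x=\frac{nW_x+R}{n+1}.$$
The required bound follows from $R\le(n+1)V_x\le(1+ne^{\mathcal L_{\max}})R$. In either case, an output of $V$ can be simulated from an output of $W$. Also $V_x^n\ge(1+1/n)^{-n}W_x^n$ pointwise, so $p(V^n)\ge p_n/e$.

Fix a prior $Q$, and let $\gamma=m/(3\kappa_nn)$. Convert the first $n+m$ observations into outputs of $V$, and let $\pi$ be the resulting posterior. By Remark 2 and Theorem 1, Lemma 3 applies with $U=V^n$, $U'=V^{n+m}$ and $c=2$. Thus
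$$\mathbb E\sum_x\pi(x)^{1-\gamma}\le2(e/p_n)^{1+\gamma}\le8p_n^{-4/3}.\tag{9}$$
Now apply Lemma 4 with $\nu=\pi$ to the last $m$ observations. After averaging, the error probability is at most $8p_n^{-4/3}e^{-\gamma mC}$. The prior was arbitrary, so (3) follows.

The first bound in (4) is (3) at $n=n^*$, where $p_n\ge1/2$. For the second, take $n=n^*-2m-1\ge m$. Then $r_{n+2m}>1/2$ and $\kappa_nn\le\kappa n^*$, and we raise (3) to the power $3/4$.

Finally, fix $\delta\in(0,1)$ and take $m=\lfloor\delta n^*/3\rfloor$. If $n^*\to\infty$, both times in (4) eventually lie in $[(1-\delta)n^*,(1+\delta)n^*]$. If also $n^*C/\kappa\to\infty$, both bounds tend to zero. Since $r_n$ is non-increasing, there is a cutoff at $n^*$. ∎

**2) Proof of Theorem 4.**

*(b) implies (a).* Both $\kappa$ and $C$ are bounded. Hence (b) gives $n^*\to\infty$ and $n^*C/\kappa\to\infty$, and Theorem 3 applies.

*(a) implies (b).* Put the uniform prior on a closest pair $x,x'$. By the Cauchy–Schwarz inequality,
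$$r_n\ge\frac12\sum\min\{W_x^n,W_{x'}^n\}\ge\frac14\Big(\sum\sqrt{W_xW_{x'}}\Big)^{2n}\ge\frac14e^{-2nC}.$$
A cutoff at $t_k$ therefore forces $\lceil3t_k/2\rceil C\to\infty$. As $C$ is bounded, $t_kC\to\infty$. Also $r_{\lfloor t_k/2\rfloor}\to1$, so eventually $n^*\ge t_k/2$. This gives (b).

*(b) is equivalent to (c).* This is the standard local entropy argument [11]. The union bound for the maximum likelihood guess gives
$$r_n\le\max_x\sum_{j\ge2}e^{-n\mathscr C_j(x)}\le\sum_{j\ge2}j^{-nC/\Gamma}.$$
The last sum is below $1/2$ when $nC\ge3\Gamma$. Hence $n^*C\le3\Gamma+\varepsilon$.

In the other direction, (7) with $\alpha=1$ and $\beta=1/2$ gives
$$D_1(W_{x'}\|W_x)\le4e^{\varepsilon/2}\Big(1-\sum\sqrt{W_xW_{x'}}\Big)\le4e^{\varepsilon/2}\mathscr C(x,x').$$
Put the uniform prior on the $j$ secrets closest to $x$, including $x$. At time $n^*$ the error probability is at most $1/2$, so Fano's inequality yields
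$$\tfrac12\log j-\log2\le I(X;Y^{n^*})\le4e^{\varepsilon/2}n^*\mathscr C_j(x).$$
Multiply by $2C/\mathscr C_j(x)$, which is at most $2$. We obtain $\Gamma\le2\log2+8e^{\varepsilon/2}n^*C$, which completes the equivalence.

*Proof of (5).* The first limit is part of the cutoff. For the second, use the construction in the proof of Theorem 3 with $n=n^*$ and $m=\lfloor\delta n^*/3\rfloor$. Then $\gamma$ is eventually bounded away from zero. By (9), $\mathbb E\,\pi(X)^{-\gamma}\le21$.

Let $E$ be the error event and $\theta$ its probability. We have $\theta\le21e^{-\gamma mC}\to0$, uniformly in $Q$. Let $Z$ be the $V$-outputs that define $\pi$, and let $h_2$ be the binary entropy. Revealing whether $E$ occurred gives
$$H(X|Y^{n+2m})\le h_2(\theta)+\theta H(X|Z,E).$$
Entropy is at most cross entropy, so Jensen's inequality gives
$$H(X|Z,E)\le\mathbb E\Big[\log\frac1{\pi(X)}\,\Big|\,E\Big]\le\frac1\gamma\log\frac{21}\theta.$$
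Thus $\bar H_{n+2m}\to0$. Since $\bar H_n$ is non-increasing, (5) follows. ∎

**3) Proof of Proposition 1.** For the first part, let $\mathcal X=\{1,\dots,M\}$ with $M\to\infty$. An observation consists of $M$ independent bits. Bit $X$ equals one with probability $3/4$, and the other bits are fair. This channel is symmetric, with $\varepsilon=\log3$ and with $C$ independent of $M$. Every row is at most $3/2$ times the uniform law. Hence $p_n\le(3/2)^n/M$ and $n^*\to\infty$.

An optimal guess is a coordinate with the most ones. Let $S_n$ be the count at coordinate $X$, and let $T_n$ be the largest other count. These are independent, and $S_n$ is binomial with parameters $n$ and $3/4$. We have
$$p_n\ge\Pr\{S_n>T_n\},\qquad p_{n+m}\le\Pr\{S_n+m\ge T_n\}.$$
Therefore $p_{n+m}-p_n\le(m+1)\max_j\Pr\{S_n=j\}=O((m+1)/\sqrt n)$.

For the second part, let $t=\frac12\log M$. Add to each observation a component that equals $X$ with probability $1/t$ and is otherwise an erasure, independently of the bits. For $n\le2t$, the bits alone give success probability at most $(3/2)^{2t}/M\to0$. Hence
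$$p_{\lfloor ct\rfloor}\to1-e^{-c}\qquad(0<c\le2).$$
So $n^*\sim t\log2$ and there is no cutoff. The added component does not decrease $C$. Finally $e^{\mathcal L_{\max}}\le3M/2$, so $\kappa_{n^*}=O(t)$. ∎

### E. Proof of Theorem 5

Let $V=W^{(\delta/2)}$. It is a post-processing of $W$ with entries in $[\delta/(2q),1]$, so $\varepsilon(V)\le\kappa-1$. Put
$$s=\frac1{1+\delta/2},\qquad\gamma=\frac\delta{6\kappa}.$$
Since $s(1-\delta/2)\ge1-\delta$, an output of $W^{(\delta)}$ can be simulated from an output of $V^{[s]}$.

Fix a prior on the code. Let $\pi$ be the posterior given the output $Z^N$ of the codeword through $V$. By Remark 2, Lemma 2 applies to the channels $x\mapsto V_{x_t}$ with orders $1\pm\gamma$. Lemma 3, with $c=1$, then gives
$$\mathbb E\sum_x\pi(x)^{1-\gamma}\le\big(1-r_{\mathcal X}(W^{(\delta)})\big)^{-4/3}.\tag{10}$$

A receiver holding the output $Y^N$ of $W$ can generate $Z^N$ symbol by symbol, using the kernel
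$$K(z|y)=(1-\delta/2)\mathbf 1\{z=y\}+\frac\delta{2q}.$$
Given $X=x$ and $Z^N=z^N$, the symbols $Y_t$ are independent with laws $P_{x_t,z_t}$, where
$$P_{a,z}(y)=\frac{W_a(y)K(z|y)}{V_a(z)}.$$

For unit vectors $u,u'$ and $c,c'>0$, the distance from a point to a line gives
$$\|\sqrt c\,u-\sqrt{c'}\,u'\|^2\ge\max\{c,c'\}\big(1-\langle u,u'\rangle^2\big).$$
Apply this with $u=\sqrt{W_a}$, $u'=\sqrt{W_{a'}}$, $c=1/V_a(z)$ and $c'=1/V_{a'}(z)$. Since $K\ge\delta/(2q)$, we find for $a\ne a'$ that
$$\sum_y\Big(\sqrt{P_{a,z}(y)}-\sqrt{P_{a',z}(y)}\Big)^2\ge\frac{\delta\zeta}{2q\min\{V_a(z),V_{a'}(z)\}}\ge\frac{\delta\zeta}{2\omega}.$$
Equivalently, $\sum_y\sqrt{P_{a,z}(y)P_{a',z}(y)}\le1-\delta\zeta/(4\omega)$.

Distinct codewords differ in at least $d$ places. Conditionally on $Z^N$, Lemma 4 therefore applies to $Y^N$ with $\nu=\pi$ and $\eta=e^{-\delta\zeta d/(4\omega)}$. Average over $Z^N$ and use (10). The error probability is at most
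$$\big(1-r_{\mathcal X}(W^{(\delta)})\big)^{-4/3}\exp\Big(-\frac{\delta^2\zeta d}{24\,\omega\kappa}\Big).$$
Maximising over the prior completes the proof. ∎
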